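\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Triply-graded link homology and restriction of Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Q{\mathbb Q}
\def\lra{\longrightarrow}
\def\HH{\mathrm{HH}}
\def\HHH{\mathrm{HHH}}
\def\Hm{H^{\mathrm{mid}}}
\def\br{\mathrm{br}}
\def\rb{\mathrm{rb}}
\newcommand{\heading}[1]{\par\vspace{0.2in}{\bf #1}\par\nopagebreak\noindent}

\begin{document}
\maketitle
\baselineskip 14pt

\begin{abstract}
We give a short self-contained proof of Khovanov's theorem that Hochschild
homology of Rouquier complexes is a link invariant, isomorphic to reduced
Khovanov-Rozansky homology. Once a strand is left unclosed, the third
Reidemeister move and both Markov stabilizations follow from one change of
basis in the bimodule of a single crossing.
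\end{abstract}

\heading{Hochschild homology.}
We work over $\Q$. Polynomial variables $x_j$ have internal degree two, and
$\{k\}$ raises the internal degree by $k$.

Commuting homogeneous operators $f_1,\dots,f_k$ on a graded vector space $M$
have a Koszul complex
$$K(f_1,\dots,f_k;M)=M\otimes\Lambda(\theta_1,\dots,\theta_k),\qquad
d=\sum_j f_j\,\partial/\partial\theta_j,$$
where $\theta_j$ has homological degree one and internal degree $\deg f_j$.
We use two of its properties, both natural in $M$.
\begin{itemize}
\item[(K1)] Applying a constant invertible matrix to operators of equal
degree gives an isomorphic complex. This is a change of basis among the
$\theta_j$.
\item[(K2)] If $f_k$ is injective on $M$, the map to
$K(f_1,\dots,f_{k-1};M/f_kM)$ that kills $\theta_k$ and $f_kM$ is a
quasi-isomorphism. Indeed, its kernel is the cone of an isomorphism.
\end{itemize}

On a bimodule $M$ over $\Q[x_1,\dots,x_m]$ we write $x_j$ for the left action
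of the $j$-th variable and $y_j$ for its right action. For $0\le k\le m$ put
$$h_k(M)=\mathrm{H}\big(K(x_1-y_1,\dots,x_k-y_k;M)\big).$$
This is the Hochschild homology $\HH(\Q[x_1,\dots,x_k],M)$, see [L], and its
homological grading is called the Hochschild grading. Pictorially, $h_k$
closes the first $k$ strands.

We apply $h_k$ to a complex $C$ of bimodules term by term. The cohomology of
$h_k(C)$ is triply graded. Since $h_k$ is additive and ignores the last $m-k$
variables, this cohomology depends only on the homotopy type of $C$ as a
complex of $\Q[x_1,\dots,x_k]$-bimodules.

Homotopy equivalences, denoted $\simeq$, will come from the usual
cancellation rule. If $0\to X\to Y\to Z\to 0$ is an exact sequence of
complexes that splits in each degree, then $Y\simeq Z$ when $X$ is
contractible, and $Y\simeq X$ when $Z$ is contractible.

\heading{Soergel bimodules and Rouquier complexes.}
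Let $R=\Q[x_1,\dots,x_m]$, and let $R_i$ be the subring fixed by the
transposition of $x_i$ and $x_{i+1}$. As an $R_i$-module, $R$ has the basis
$1,x_i$, and also the basis $1,x_{i+1}$. Soergel's bimodule [S]
$B_i=R\otimes_{R_i}R$ is the quotient of
$\Q[x_1,\dots,x_m,y_1,\dots,y_m]$ by the $m$ elements
\begin{equation}\label{rel}
\begin{gathered}
(x_{i+1}-y_{i+1})(y_i-x_{i+1}),\qquad x_i+x_{i+1}-y_i-y_{i+1},\\
x_j-y_j\quad (j\ne i,i+1).
\end{gathered}
\end{equation}
Modulo the second element, the first equals $x_ix_{i+1}-y_iy_{i+1}$. Put
$$\alpha=x_i-x_{i+1}\in R,\qquad \beta=y_i-x_{i+1}=x_i-y_{i+1}\in B_i.$$
By (\ref{rel}), every $x_j-y_j$ kills $\beta$. So besides the multiplication
$\br:B_i\to R$ there is a bimodule map $\rb:R\{2\}\to B_i$ with
$\rb(1)=\beta$, and $\br(\beta)=\alpha$. Rouquier's complexes [R1] are
$$F(\sigma_i)=\big[R\{2\}\stackrel{\rb}{\lra}B_i\big],\qquad
F(\sigma_i^{-1})=\big[B_i\stackrel{\br}{\lra}R\big]\{-2\},$$
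with $B_i$ in cohomological degree zero. For a braid word $\sigma$ on $m$
strands, $F(\sigma)$ is the tensor product over $R$ of the complexes of its
letters. Exchanging the left and right actions preserves $B_i$, $\br$ and
$\rb$, and reverses the order of tensor factors. We call this symmetry the
\emph{flip}.

Replacing $R$ by
$\overline R=\Q[x_1-x_2,\dots,x_{m-1}-x_m]$ throughout gives the reduced
complex $\overline F(\sigma)$. This makes sense because
$2\beta=\alpha\otimes1+1\otimes\alpha$. In [K] our rings $R,\overline R$ are
called $R',R$, and $\rb(1)$ is $2\beta$. The factor $2$ does not change the
complexes up to isomorphism.

\heading{Link homology.}
Khovanov [K] defines $\HHH(\sigma)$ as the cohomology of the complex
$\HH(\overline R,\overline F(\sigma))$, where Hochschild homology is taken
term by term.

The older theory of Khovanov and Rozansky starts from the closure $D$ of
$\sigma$. We recall it in the presentation of [KR, Section 2, part 2], which
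is the one used there to define the reduced theory. Put at least one mark on
each edge of $D$, and let $S$ be the polynomial ring on the marks. The marks
cut $D$ into arcs and crossings. Adjoin a variable $a$ of bidegree $(2,0)$,
and give the marks bidegree $(0,2)$. A \emph{row} $(f,g)$ is the module
$S[a]\otimes\Lambda(\theta)$ with the operator
$d=f\theta+g\,\partial/\partial\theta$, where $\theta$ has bidegree
$(-1,\deg g-1)$.

An arc from $z'$ to $z$ contributes the row $(a,z-z')$. Consider a crossing
with outgoing marks $p,q$ and incoming marks $p',q'$, listed from left to
right. It contributes the row $(a,p+q-p'-q')$, together with a two-term
complex built from the rows
$$\Gamma^0=(0,\;q-q'),\qquad \Gamma^1=(0,\;(q-q')(p'-q))$$
and the maps
\begin{align*}
\chi_0:\Gamma^0\to\Gamma^1,&\qquad 1\mapsto p'-q,\quad\theta\mapsto\theta,\\
\chi_1:\Gamma^1\to\Gamma^0,&\qquad 1\mapsto 1,\quad
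\theta\mapsto(p'-q)\theta.
\end{align*}
This complex is $[\Gamma^0\{0,2\}\to\Gamma^1]$ for a positive crossing and
$[\Gamma^1\to\Gamma^0]\{0,-2\}$ for a negative one, with $\Gamma^1$ in
cohomological degree zero. A choice of $\Gamma^0$ or $\Gamma^1$ at each
crossing is a \emph{resolution}.

Tensor all contributions over $S[a]$. Taking cohomology first for $d$, and
then for the differential made of the $\chi$'s, gives $H(D)$. The reduced
homology $\overline H(D)$ is obtained by using, in place of $S$, the subring
generated by differences of marks. All the formulas above involve only
differences, so
\begin{equation}\label{red}
H(D)\cong\overline H(D)\otimes\Q[x].
\end{equation}

\begin{theorem}[Khovanov {[K, Theorem 1]}]\label{main}
Let $\sigma$ be a braid word with closure $D$.
\begin{enumerate}
\item There is an isomorphism $\HHH(\sigma)\cong\overline H(D)$. It
preserves the cohomological degree, and takes Hochschild degree $k$ and
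internal degree $l$ to bidegree $(-k-1,\,l-k+1)$.
\item Up to isomorphism and an overall shift of the three gradings,
$\HHH(\sigma)$ is determined by the oriented link that $D$ represents.
\end{enumerate}
\end{theorem}

The only substantial results that we quote are the theorems of Alexander and
Markov [B, Chapter 2]. Every oriented link is a closed braid, and two braid
words have isotopic closures exactly when they are connected by the following
moves.
\begin{itemize}
\item[(a)] Cyclic permutation of the word, and
$\sigma_i\sigma_j\leftrightarrow\sigma_j\sigma_i$ for $|i-j|>1$.
\item[(b)] Insertion or deletion of $\sigma_i\sigma_i^{-1}$ or
$\sigma_i^{-1}\sigma_i$.
\item[(c)] $\sigma_j^{-1}\sigma_i^{-1}\sigma_j^{-1}\leftrightarrow
\sigma_i^{-1}\sigma_j^{-1}\sigma_i^{-1}$ for $|i-j|=1$.
\item[(d)] $\sigma\leftrightarrow\sigma\sigma_m^{\pm1}$, where $\sigma$ has
$m$ strands.
\end{itemize}

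We will keep all $m$ variables but close only $m-1$ strands. Define
$$\Hm(\sigma)=\mathrm{H}\big(h_{m-1}(F(\sigma))\big).$$
This is a model for the middle homology of Rasmussen [Ra]; see also [BPRW].

\begin{lemma}\label{mid}
$\Hm(\sigma)\cong\HHH(\sigma)\otimes\Q[e]$, where $e=x_1+\dots+x_m$.
\end{lemma}

\emph{Proof.} The element $e$ is symmetric and $R=\overline R[e]$. Hence
$F(\sigma)=\overline F(\sigma)\otimes\Q[e]$, and the left and right actions
of $e$ agree. Both $x_1,\dots,x_{m-1}$ and $x_1-x_2,\dots,x_{m-1}-x_m$ are
bases for the linear forms modulo $e$. Now apply (K1). $\square$

\vspace{0.1in}

All these spaces are finite-dimensional in each tridegree. Such a space $V$
is determined by $V[e]=V\otimes\Q[e]$, since
$\dim V_l=\dim V[e]_l-\dim V[e]_{l-2}$. By (\ref{red}) and Lemma~\ref{mid},
it therefore suffices to prove Theorem~\ref{main} with $\Hm$ and $H$ in place
of $\HHH$ and $\overline H$. Propositions~\ref{compare}, \ref{braid} and
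\ref{markov} do this.

\heading{Matrix factorizations and conjugation.}
The argument of this section follows the outline in [K], and removes $a$ as
in [KR]. We give it in full, since it leads directly to the complex with one
strand open.

\begin{prop}\label{compare}
For any choice of marks, $H(D)\cong\Hm(\sigma)$, with the gradings matched as
in Theorem~\ref{main}. In particular, the moves (a), which preserve $D$, do
not change $\Hm$.
\end{prop}

\emph{Proof.} Let $(a,\ell_0),\dots,(a,\ell_N)$ be the rows that contain $a$,
in any order. They are the same in all resolutions, and the $\chi$'s do not
act on them. Each mark is outgoing once and incoming once, so
$\sum\ell_k=0$. Put $\omega=\theta_0+\dots+\theta_N$. In the basis
$\omega,\theta_1,\dots,\theta_N$, the operator $d$ on the product of these
rows becomes
$$a\omega+\sum_{k\ge1}\ell_k\,\partial/\partial\theta_k.$$
Thus $[\Q[a]\stackrel{a}{\lra}\Q[a]\omega]$ splits off as a tensor factor,
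and its only effect on cohomology is a shift by $(-1,1)$. For each
resolution, the other factor is the Koszul complex over $S$ of the second
entries of all rows, with $\ell_0$ omitted.

A new mark $z'$ next to $z$ adds one variable and one element $\pm(z-z')$,
which we may assume is not $\ell_0$. By (K2) both can be removed, and this
restores the old complexes and the old $\chi$'s. So the marks can be chosen
freely.

Draw the braid pointing upward, with its first letter on top (by the flip,
the direction of reading is immaterial). Cut it into $n$ layers with one
crossing each, and mark every strand at each of the $n+1$ levels. Take
$\ell_0$ to come from the $m$-th closing arc.

A layer resolved to $\Gamma^1$ contributes the elements (\ref{rel}), with its
upper and lower marks in the roles of $x$ and $y$. A layer resolved to
$\Gamma^0$ contributes the same elements with the factor $y_i-x_{i+1}$
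deleted. List the layers from the bottom up, and within each layer use the
order of (\ref{rel}). Then every element is, up to sign, a monic polynomial
in a mark that has not occurred earlier: first $x_{i+1}$, then $x_i$, then
the other $x_j$. It is therefore injective on the quotient of $S$ by the
earlier elements, and (K2) removes all $nm$ of them.

The resulting quotient of $S$ is the tensor product over $R$ of a copy of
$B_i$ for each $\Gamma^1$ and a copy of $R$ for each $\Gamma^0$. This is the
summand of $F(\sigma)$ that corresponds to the resolution. The elements that
remain come from the first $m-1$ closing arcs, and they compute $h_{m-1}$ of
this summand.

Our quasi-isomorphism kills the $\theta$'s of all layers. Hence it turns
$\chi_0$ into multiplication by $\beta$, which is $\rb$, and turns $\chi_1$
into the quotient map $\br$. Finally, a class with $k$ of the remaining
$\theta$'s and a coefficient of degree $l-2k$ has bidegree $(-k,l-k)$, to
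which $\omega$ adds $(-1,1)$. $\square$

\heading{Restricting a crossing to a subring.}
Fix $i$, and let $u,v$ be the variables $x_i,x_{i+1}$ in either order.
Suppose that $A_0\subset A\subset R$ are graded subrings, that
$A_0\subset R_i$, and that for $r=3$ or $r=\infty$
\begin{equation}\label{hyp}
\begin{array}{l}
\text{the powers }u^k,\ 0\le k<r,\text{ form a basis of }A\text{ over }A_0,\\
\text{the powers }v^k,\ 0\le k<r-1,\text{ form a basis of }R\text{ over }A.
\end{array}
\end{equation}
Let $I\subset R$ be the $A$-span of the $v^k$ with $0\le k<r-2$, and put
$E=A\otimes_{A_0}A$.

\begin{lemma}\label{key}
As $A$-bimodules,
$$B_i=E\oplus I\beta,\qquad R=A\oplus I\alpha.$$
The map $\br$ is the direct sum of the multiplication $E\to A$ and an
isomorphism $I\beta\to I\alpha$.
\end{lemma}

\emph{Proof.} Write $u'=1\otimes u$ and $\gamma=u'-u$. Then $1,\gamma$ is a
basis of the left $R$-module $B_i$, and $\br(f+g\gamma)=f$. The polynomial
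$(T-u)(T-v)$ has coefficients in $R_i$, so $u'$ is one of its roots. In other
words, $\gamma u'=v\gamma$.

The left $A$-module $E$ has the basis $u'^{\,k}$, $0\le k<r$. Hence it also
has the basis consisting of $1$ and $(u'-u)u'^{\,k}$, $0\le k<r-1$. The
natural map $E\to B_i$ takes these elements to $1$ and $v^k\gamma$. By
(\ref{hyp}) it identifies $E$ with $A\oplus R\gamma=\br^{-1}(A)$.

Since $\alpha=\pm(v-u)$ and $u\in A$, the elements $1$ and $v^k\alpha$,
$0\le k<r-2$, form an $A$-basis of $R$. Thus $R=A\oplus I\alpha$. As $\beta$
commutes with $R$, the subspace $I\beta$ is an $A$-subbimodule, and $\br$
maps it isomorphically onto $I\alpha$. Therefore
$B_i=\br^{-1}(A)\oplus I\beta$. $\square$

\vspace{0.1in}

The case $r=3$ will give move (c), and the case $r=\infty$ will give both
moves (d).

\heading{Braid moves.}
In this section juxtaposition denotes the tensor product over $R$.

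\begin{prop}\label{braid}
The moves (b) and (c) preserve the homotopy type of $F(\sigma)$, and hence
they preserve $\Hm(\sigma)$.
\end{prop}

\emph{Proof.} (b) Write $B=B_i$. The complex $F(\sigma_i\sigma_i^{-1})$ is
$$B\stackrel{\partial}{\lra}BB\{-2\}\oplus R\stackrel{\partial}{\lra}
B\{-2\}.$$
The bimodule $BB=R\otimes_{R_i}R\otimes_{R_i}R$ is the direct sum of
$U=R\otimes1\otimes R$ and $V=R\otimes x_i\otimes R$, each a shifted copy of
$B$. The $BB$-component of $\partial(1\otimes1)$ is
$1\otimes x_i\otimes1-x_{i+1}\otimes1\otimes1$. So the first differential
projects isomorphically onto $V$, and the middle term is
$\partial(B)\oplus U\oplus R$. The second differential maps $U$
isomorphically onto the last term. Cancelling the contractible subcomplex
$B\to\partial(B)\oplus U\to B$ leaves $R$ in degree zero. The flip gives the
same result for $\sigma_i^{-1}\sigma_i$.

(c) Take $A=R_j$ and $A_0=R_i\cap R_j$. Let $u$ be that one of $x_i,x_{i+1}$
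which lies in $R_j$. Then $A=A_0[u]$, and $u$ is a root of a monic cubic over
$A_0$. It satisfies no equation of lower degree, as it has three distinct
conjugates under $S_3$. Also $1,v$ is a basis of $R$ over $A$. So (\ref{hyp})
holds with $r=3$.

Apart from the shift $\{-6\}$, the complex
$F(\sigma_j^{-1}\sigma_i^{-1}\sigma_j^{-1})$ is
$$B_jB_iB_j\lra B_jB_i\oplus B_jB_j\oplus B_iB_j\lra
B_j\oplus B_i\oplus B_j\lra R.$$
Its differentials are
$$\begin{pmatrix}1\\1\\1\end{pmatrix},\qquad
\begin{pmatrix}1&-1&0\\1&0&-1\\0&1&-1\end{pmatrix},\qquad
\begin{pmatrix}1&-1&1\end{pmatrix},$$
where each $1$ stands for $\br$ applied to the appropriate factor.

The component $B_jB_iB_j\to B_jB_j$ is $R\otimes_A[B_i\to R]\otimes_AR$. By
Lemma~\ref{key}, it is the direct sum of an isomorphism and the map
$$B_{ij}:=R\otimes_{A_0}R\lra R\otimes_AR=B_j.$$
Replacing $B_jB_iB_j$ by its summand $B_{ij}$, and $B_jB_j$ by its summand
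$B_j$, we obtain a termwise split subcomplex with contractible quotient.

In this subcomplex the new copy of $B_j$ maps by $b\mapsto(-b,0,b)$ onto a
direct summand of the next term. Divide by this copy and its image, which
identifies the two copies of $B_j$ in that term. What is left is
\begin{equation}\label{sym}
B_{ij}\xrightarrow{\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)}
B_jB_i\oplus B_iB_j
\xrightarrow{\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)}
B_j\oplus B_i
\xrightarrow{\left(\begin{smallmatrix}1&-1\end{smallmatrix}\right)}R,
\end{equation}
where both maps out of $B_{ij}$ are $f\otimes g\mapsto f\otimes1\otimes g$.
Interchanging $i$ and $j$ only changes the signs of the last two
differentials, and so gives an isomorphic complex. $\square$

\heading{Markov moves.}
Stabilization adds a strand on the right. That is the strand which $\Hm$
leaves open, so all we have to do with the new variable is forget it.

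\begin{prop}\label{markov}
Let $\sigma$ have $m$ strands. Then $\Hm(\sigma\sigma_m)\cong\Hm(\sigma)$,
and $\Hm(\sigma\sigma_m^{-1})$ is isomorphic to $\Hm(\sigma)$ with the
cohomological and Hochschild degrees both raised by one.
\end{prop}

\emph{Proof.} Put $A_0=\Q[x_1,\dots,x_{m-1}]$, $A=A_0[x_m]$ and
$R=A[x_{m+1}]$. Let $F$ be the complex of $A$-bimodules assigned to the
$m$-strand word $\sigma$. Then
$$F(\sigma\sigma_m^{\pm1})=F\otimes_AF(\sigma_m^{\pm1}).$$
We must apply $h_m$ to this complex, so only its $A$-bimodule structure
matters.

Lemma~\ref{key} applies with $u=x_m$, $v=x_{m+1}$ and $r=\infty$. Here $I=R$,
so $\rb$ is an isomorphism onto the summand $I\beta$ of $B_m$. As complexes
of $A$-bimodules, therefore,
$$F(\sigma_m)\simeq E,\qquad F(\sigma_m^{-1})\simeq[E\to A]\{-2\}.$$

Let $M$ be a term of $F$. Then $M\otimes_AE=M\otimes_{A_0}A=M[t]$, where $t$
is the new right action of $x_m$. We keep the name $y_m$ for the old right
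action on $M$. The multiplication $E\to A$ induces the map $\mu:M[t]\to M$
that substitutes $y_m$ for $t$.

By (K1), in computing $h_m$ we may replace the last operator by the
difference $\varepsilon$ between the left and right actions of
$x_1+\dots+x_m$. This operator is zero on $M$, so
$$h_m(M)=h_{m-1}(M)\oplus h_{m-1}(M)\theta_m.$$
On $M[t]$ it equals $y_m-t$. Thus it is injective there, and $\mu$ identifies
its cokernel with $M$. By (K2), the composition
\begin{equation}\label{iso}
h_m(M[t])\xrightarrow{h_m(\mu)}h_m(M)\xrightarrow{\theta_m=0}h_{m-1}(M)
\end{equation}
is an isomorphism. All these maps commute with the differential of $F$. Hence
$h_m(F\otimes_AE)\cong h_{m-1}(F)$, which proves the first claim.

Since (\ref{iso}) is an isomorphism, the map of complexes
$h_m(F\otimes_AE)\to h_m(F)$ is injective, with cokernel
$h_{m-1}(F)\theta_m$. Its cone $h_m(F\otimes_A[E\to A])$ therefore has the
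cohomology of this cokernel, moved up by one cohomological degree. The factor
$\theta_m$ raises the Hochschild degree by one, and its internal degree
cancels the shift $\{-2\}$. This proves the second claim, and completes the
proof of Theorem~\ref{main}. $\square$

\vspace{0.1in}

\emph{Remark:} Let $w$ be the exponent sum of $\sigma$. The propositions show
that lowering the cohomological and Hochschild degrees by $(m-1-w)/2$ removes
the ambiguity in the grading. Half-integer normalizations of this kind go
back to Wu [W].

\heading{Earlier proofs.}
Khovanov [K] sketches the comparison of the two theories and takes invariance
from [KR], where the moves are checked one at a time by transforming Koszul
matrices. Krasner [Kr] uses the diagrammatic Soergel calculus for the second
and third moves. Popovi\'c [P] has recently written out a detailed comparison
of the reduced theories of [K] and [Ra] for knots.

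The work closest to ours is Rouquier's. In [R1] he derives the braid relation
from Soergel's decompositions for dihedral groups, and identifies the
resulting differential by a rigidity argument. In [R2] he proves invariance
under stabilization by closing the new strand. This produces a bicomplex of
bimodules, which he analyses with an exact sequence of bicomplexes and a
formalism of resolutions and multiple complexes. The partial trace arguments
of Hogancamp [H] and of Qi and Sussan [QS] also close the new strand.
Rouquier's results cover all finite Coxeter groups and take values in a
derived category. Theorem~\ref{main} needs neither refinement, and we do not
recover them.

Several of our ingredients come from these sources. The cancellation for
move (b) is standard. The complex (\ref{sym}) appears in [R1], and the idea
of reducing to a symmetric complex is also used in [KR]. For $r=3$, inducing
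Lemma~\ref{key} up to $R$ gives Soergel's isomorphism
$B_jB_iB_j\cong B_{ij}\oplus B_j\{2\}$ from [S]. For $r=\infty$, the
splitting of $B_i$ is a form of the last lemma of [R2].

The simplification comes from two observations that we have not found in the
literature. First, when the last strand is left open, the partial trace
becomes plain restriction to a subring. Stabilization then needs no derived
category and no bicomplex of resolutions, and both signs follow from the
single isomorphism (\ref{iso}). Second, the restriction needed for
stabilization and the one needed for the braid relation are the same
computation, Lemma~\ref{key}. It describes the differential along with the
summands, so no structure theory of Soergel bimodules, computation of
morphism spaces or rigidity argument is required.

\heading{References}
[BPRW] A.~Beliakova, K.~Putyra, L.-H.~Robert and E.~Wagner, A proof of
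Dunfield-Gukov-Rasmussen conjecture, arXiv:2210.00878.

\noindent
[B] J.~Birman, Braids, links, and mapping class groups, \emph{Ann. of Math.
Studies} {\bf 82}, Princeton University Press, 1974.

\noindent
[H] M.~Hogancamp, Categorified Young symmetrizers and stable homology of
torus links, arXiv:1505.08148.

\noindent
[K] M.~Khovanov, Triply-graded link homology and Hochschild homology of
Soergel bimodules, arXiv:math/0510265.

\noindent
[KR] M.~Khovanov and L.~Rozansky, Matrix factorizations and link homology II,
arXiv:math/0505056.

\noindent
[Kr] D.~Krasner, Integral HOMFLY-PT and $sl(n)$-link homology,
arXiv:0910.1790.

\noindent
[L] J.-L.~Loday, Cyclic homology, 2nd edition, Springer, 1998.

\noindent
[P] D.~Popovi\'c, Reduced Khovanov-Rozansky homology, arXiv:2608.29747.

\noindent
[QS] Y.~Qi and J.~Sussan, On some $p$-differential graded link homologies,
arXiv:2009.06498.

\noindent
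[Ra] J.~Rasmussen, Some differentials on Khovanov-Rozansky homology,
arXiv:math/0607544.

\noindent
[R1] R.~Rouquier, Categorification of the braid groups, arXiv:math/0409593.

\noindent
[R2] R.~Rouquier, Khovanov-Rozansky homology and 2-braid groups,
arXiv:1203.5065.

\noindent
[S] W.~Soergel, The combinatorics of Harish-Chandra bimodules,
\emph{J. reine angew. Math.} {\bf 429} (1992), 49--74.

\noindent
[W] H.~Wu, Braids, transversal links and the Khovanov-Rozansky theory,
arXiv:math/0508064.

\end{document}
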